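\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{The P\'osa--Seymour theorem in random graphs at the optimal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an integer $k\ge 2$, we study subgraphs of the binomial random graph $G(n,p)$ with minimum degree at least $(\frac{k}{k+1}+\gamma)pn$. We show that if $p\ge Cn^{-1/k}$, then with high probability every such subgraph contains the $k$-th power of an almost spanning cycle. This removes the logarithmic factor from a theorem of \v{S}kori\'c, Steger and Truji\'c, and is best possible up to the value of $C$. For $k=2$ our cycle misses only $O(p^{-2})$ vertices, which is also best possible.

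The main tool is a search algorithm which explores $k$-cliques rather than vertices, and which allows different branches of the search to use the same vertices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-th power} of a cycle is obtained by joining every two vertices whose distance along the cycle is at most $k$. Extending Dirac's theorem, P\'osa (for $k=2$) and Seymour conjectured that every $n$-vertex graph with minimum degree at least $\frac{k}{k+1}n$ contains the $k$-th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved this for large $n$. We ask how sparse a random host graph can be if this theorem is to remain approximately true inside it.

\subsection{Powers of cycles in subgraphs of random graphs}

Call a spanning subgraph of $G(n,p)$ \emph{$(k,\gamma)$-large} if its minimum degree is at least $(\frac{k}{k+1}+\gamma)pn$. Lee and Sudakov~\cite{LS} showed that if $pn/\log n\to\infty$, then whp\footnote{That is, with probability tending to $1$ as $n\to\infty$.} every $(1,\gamma)$-large subgraph is Hamiltonian.

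For $k\ge2$ there are two obstructions. First, the expected number of $k$-th powers of paths on $\ell$ vertices is at most $(np^k)^\ell p^{-\binom{k+1}2}$. So if $np^k$ is a constant smaller than $1$, then whp $G(n,p)$ itself contains none on more than $O(\log n)$ vertices. Second, Huang, Lee and Sudakov~\cite{HLS} observed that by deleting a small proportion of the edges at each vertex, one can arrange that $\Omega(p^{-2})$ vertices lie in no triangle. Hence a spanning cycle cannot be expected.

After work of Noever and Steger~\cite{NS} on the case $k=2$, \v{S}kori\'c, Steger and Truji\'c proved the following.

\begin{theorem}[\cite{SST}]\label{thm:sst}
For all $k\ge2$ and $\gamma,\eps>0$ there is $C$ such that if $p\ge C(\log n/n)^{1/k}$, then whp every $(k,\gamma)$-large subgraph of $G(n,p)$ contains the $k$-th power of a cycle on at least $(1-\eps)n$ vertices.
\end{theorem}

The fraction $\frac k{k+1}$ cannot be lowered~\cite{SST}. Theorem~\ref{thm:sst} leaves open whether the logarithm is needed, and how many vertices must be missed.

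The second question has been answered at much higher densities by the sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller and Taraz~\cite{ABET}. This provides constants $C,\beta>0$, depending on $k,\gamma,\Delta$, with the following property. If $p\ge C(\log n/n)^{1/\Delta}$, then whp every $(k,\gamma)$-large subgraph contains every $(k+1)$-colourable $n$-vertex graph with maximum degree at most $\Delta$, bandwidth at most $\beta n$, and at least $Cp^{-2}$ vertices in no triangle. So for $p\ge C(\log n/n)^{1/(2k)}$ only $O(p^{-2})$ vertices need be missed.

In this paper we answer the first question for every $k$, and the second for $k=2$.

\subsection{Main result: the optimal density}

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $\gamma>0$ there is $C$ such that the following holds. If $np^k\ge C$ and $p\le(\log n)^{-3}$, then whp every $(k,\gamma)$-large subgraph of $G(n,p)$ contains the $k$-th power of a cycle on at least
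\[
n-Cp^{-k}
\]
vertices.
\end{theorem}

Larger values of $p$ are covered by the results quoted above, and we obtain the following.

\begin{corollary}\label{cor:main}
Let $k\ge2$ and $\gamma,\eps>0$.
\begin{enumerate}[\normalfont(i)]
\item There is $C$ such that if $p\ge Cn^{-1/k}$, then whp every $(k,\gamma)$-large subgraph of $G(n,p)$ contains the $k$-th power of a cycle on at least $(1-\eps)n$ vertices.
\item There is $C$ such that if $p\ge Cn^{-1/2}$, then whp every $(2,\gamma)$-large subgraph of $G(n,p)$ contains the square of a cycle on at least $n-Cp^{-2}$ vertices.
\end{enumerate}
\end{corollary}

By the two obstructions, the bound on $p$ in both parts and the number of missed vertices in~(ii) are optimal up to the value of $C$. For $k\ge3$ we do not determine the number of missed vertices; see Section~\ref{sec:concluding}.

\subsection{Related work}

The threshold for $G(n,p)$ itself to contain the $k$-th power of a Hamilton cycle is $n^{-1/k}$. This follows from a result of Riordan~\cite{Riordan} for $k\ge3$ (see~\cite{KO}), and is due to Kahn, Narayanan and Park~\cite{KNP} for $k=2$. Spanning powers of cycles in subgraphs of $G(n,p)$ were found in~\cite{ABEST,FSST}, at higher densities and under conditions on the cliques at each vertex.

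Balogh, Lee and Samotij~\cite{BLS} proved that for $p\ge C(\log n/n)^{1/2}$, whp every $(2,\gamma)$-large subgraph has a triangle packing missing $O(p^{-2})$ vertices. Corollary~\ref{cor:main}(ii) removes the logarithm from this result as well.

Our approach comes from the work of Cooley, Garbe, Hng, Kang, Sanhueza-Matamala and Zalla~\cite{CGHKSZ} on tight paths in random hypergraphs. Their \texttt{Pathfinder} algorithm searches through the sets of vertices at which a path can end. A set is never explored twice, but a vertex is unavailable only while it lies on the current path. They show that few extensions are forbidden, because the discovered sets are well spread over the vertices.

We apply this idea to the $k$-cliques of a graph. When $np^k$ is constant, a typical $k$-clique has boundedly many extensions, so it takes about $\log n$ steps to get from one clique to a constant proportion of all cliques. Reserving separate vertices for each step would keep the paths self-avoiding, but would require $np^k$ to be at least of order $\log n$. We instead let all steps and all branches draw on the same vertices.

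The analysis in~\cite{CGHKSZ} uses fresh randomness at every query, and this is not available once an adversary has deleted edges. We therefore search in breadth-first order and bound the forbidden extensions deterministically. Expanding sets of cliques along regular pairs, as we do in Section~\ref{sec:expansion}, is also the basis of~\cite{NS,SST}. The way we carry uncovered vertices forward in Section~\ref{sec:proof} is in the spirit of iterative absorption (see~\cite{BGKLMO}).

\subsection{Paper overview}

Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:expansion} we show that large sets of cliques can be joined by short paths. Section~\ref{sec:algorithm} describes the search algorithm, and in Section~\ref{sec:analysis} we prove that it leads from a single clique to a large set of cliques. We combine these two facts in Section~\ref{sec:proof}, and discuss open problems in Section~\ref{sec:concluding}. Routine proofs are given in the appendix.

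\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ is fixed, $n$ is sufficiently large and $p\le(\log n)^{-3}$. We write $\Gamma=G(n,p)$, and $G$ is an arbitrary subgraph of $\Gamma$. Once we have shown that $\Gamma$ has some property whp, we assume that it does. Lemmas~\ref{lem:inherit} and~\ref{lem:tame} are used in this way for only finitely many choices of constants. We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$ and $k$. Implicit constants depend only on $k$ unless we say otherwise.

A \emph{$j$-clique} is an \emph{ordered} $j$-tuple of pairwise adjacent vertices. Let $\cK(X_1,\dots,X_j)$ be the set of $j$-cliques of $G$ in $X_1\times\dots\times X_j$, and let $N(Q)$ be the common neighbourhood of $Q$ in $G$. Set
\[
\mu_j(w):=w^jp^{\binom j2},\qquad\text{so that}\qquad \mu_{j+1}(w)=wp^j\mu_j(w).
\]
A \emph{$k$-walk with $s\ge1$ steps} is a sequence of $k+s$ vertices in which any $k+1$ consecutive vertices form a clique. It \emph{starts} at its first $k$ vertices and \emph{ends} at its last $k$ vertices. We regard a $k$-clique as a $k$-walk with no steps. A \emph{$k$-path} is a $k$-walk whose vertices are distinct.

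\subsection{Edges and cliques in the random graph}

Let $e(X,Y)$ count the pairs in $X\times Y$ which are edges.

\begin{lemma}\label{lem:edges}
Whp the following hold.
\begin{enumerate}[\normalfont(a)]
\item For all $X,Y$ we have $e_\Gamma(X,Y)\le 14p|X||Y|+6(|X|+|Y|)\log n$.
\item For all disjoint $X,Y$ of size at least $p^{-2}$ we have $e_\Gamma(X,Y)\le(1+o(1))p|X||Y|$.
\end{enumerate}
\end{lemma}

It follows from~(a) that if $|X|,|Z|\le w$ and $\tau\ge28pw$, then
\begin{equation}\label{eq:high}
\big|\{z\in Z:\ |N_\Gamma(z)\cap X|\ge\tau\}\big|\le \frac{24w\log n}{\tau}.
\end{equation}

\begin{lemma}\label{lem:cliques}
Let $1\le j\le k$ and $\theta>0$, and suppose that $|X|\le w$ and $wp^j\ge1$.
\begin{enumerate}[\normalfont(a)]
\item If $Y\subseteq X$ and $|Y|\le\theta w$, then $O(\theta+1/\log n)\mu_j(w)$ of the $j$-cliques of $\Gamma[X]$ have their first vertex in $Y$. In particular, $\Gamma[X]$ has $O(\mu_j(w))$ $j$-cliques.
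\item Given any set of at most $\theta pw^2$ edges, $O(\sqrt\theta+1/\log n)\mu_j(w)$ of the $j$-cliques of $\Gamma[X]$ contain one of these edges.
\end{enumerate}
\end{lemma}

\subsection{Sparse regularity}

A pair of disjoint sets $(X,Y)$ is \emph{$(\eps,d)$-dense} if
\[
e_G(X',Y')\ge(d-\eps)p|X'||Y'|
\]
for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. For such a pair, the following are immediate.
\begin{enumerate}[(D1)]
\item Subsets of $X$ and $Y$ of relative size at least $c$ form an $(\eps/c,d)$-dense pair.
\item If $Y'\subseteq Y$ and $|Y'|\ge\eps|Y|$, then fewer than $\eps|X|$ vertices of $X$ have fewer than $(d-\eps)p|Y'|$ neighbours in $Y'$.
\end{enumerate}

We use the following standard form of the sparse regularity lemma of Kohayakawa and R\"odl~\cite{Koh}.

\begin{lemma}\label{lem:reg}
For all $0<\eps\le d<1$ and $t_0$ there are $t_1$ and $D_0$ such that the following holds. Suppose that $|W|\ge D_0p^{-2}$ and that $G[W]$ has minimum degree at least $\beta p|W|$, where $\beta\le1$. Then there are disjoint \emph{clusters} $V_1,\dots,V_t\subseteq W$ of equal size, with $t_0\le t\le t_1$, and a graph $R$ on $[t]$ such that
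\begin{enumerate}[\normalfont(a)]
\item the clusters cover all but at most $\eps|W|$ vertices of $W$;
\item $R$ has minimum degree at least $(\beta-3d)t$;
\item $(V_i,V_j)$ is $(\eps,d)$-dense for every $ij\in E(R)$, and all but at most $3dp|W|^2$ edges of $G[W]$ lie in such pairs.
\end{enumerate}
\end{lemma}

We also need the two-sided regularity inheritance lemma of Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP}, which builds on~\cite{GKRS}.

\begin{lemma}[\cite{ABHKP}]\label{lem:inherit}
For all $\eps',d>0$ there are $\eps,C>0$ such that whp the following holds, where $b:=C\max\{p^{-2},p^{-1}\log n\}$. For every $G\subseteq\Gamma$ and every $(\eps,d)$-dense pair $(X,Y)$ with $|X|,|Y|\ge b$, there are at most $b$ vertices $z$ for which $(N_\Gamma(z)\cap X,\,N_\Gamma(z)\cap Y)$ is not $(\eps',d)$-dense.
\end{lemma}

In our range of $p$ we have $b=Cp^{-2}$. When $d$ is clear from the context, we call $(X_1,\dots,X_r)$ an \emph{$(\eps,c,w)$-system} if $cw\le|X_i|\le w$ for all $i$ and every pair $(X_i,X_j)$ with $i\ne j$ is $(\eps,d)$-dense. Repeated use of Lemma~\ref{lem:inherit} gives the following.

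\begin{lemma}\label{lem:typical}
For all $d,c,\xi>0$ there are $\eps,D_0>0$ such that the following holds. Let $(X_1,\dots,X_r)$ be an $(\eps,c,w)$-system with $r\le k+1$, let $0\le i<\min\{r,k\}$, and suppose that $wp^{i+1}\ge D_0$. Call $Q\in\cK(X_1,\dots,X_i)$ \emph{$\xi$-typical} if
\[
(N(Q)\cap X_{i+1},\dots,N(Q)\cap X_r)\ \text{ is a }\ \big(\xi,(d/56)^ic,(28p)^iw\big)\text{-system}.
\]
Then for $j\in\{i,i+1\}$, at most $\xi\mu_j(w)$ members of $\cK(X_1,\dots,X_j)$ begin with an $i$-clique which is not $\xi$-typical.
\end{lemma}

Each typical $i$-clique has at least $(d/2)^icwp^i$ extensions into $X_{i+1}$. So by induction on $i$ there is $c_0=c_0(k,d,c)>0$ such that, if $\eps$ is small enough and $wp^k$ is large enough, every $(\eps,c,w)$-system $(X_1,\dots,X_k)$ satisfies
\begin{equation}\label{eq:lower}
|\cK(X_1,\dots,X_k)|\ge c_0\mu_k(w).
\end{equation}

\section{Large sets of cliques: expansion and connection}\label{sec:expansion}

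We first show that a constant proportion of the cliques reaches almost all cliques within $k$ steps. The reason is that each step removes the dependence on one vertex of the starting clique.

\begin{lemma}\label{lem:expand}
For all $d,c,\eta>0$ there are $\eps,D_0>0$ such that the following holds. Let $r\ge2k$ be a multiple of $k$, let $wp^k\ge D_0$, and suppose that any $k+1$ consecutive sets in the sequence $X_1,\dots,X_r$ form an $(\eps,c,w)$-system. Let $A\subseteq\cK(X_1,\dots,X_k)$ with $|A|\ge\eta\mu_k(w)$. Then all but fewer than $\eta\mu_k(w)$ members of $\cK(X_{r-k+1},\dots,X_r)$ are ends of $k$-walks in $X_1\times\dots\times X_r$ which start in $A$.
\end{lemma}

\begin{proof}
We may assume that $\eta\le c_0/2$. By~\eqref{eq:lower}, the case $r=2k$ can then be iterated with the same constants, so we treat only this case. Choose $\eps,1/D_0\ll\xi\ll\zeta\ll d,c,\eta$. In this proof implicit constants may depend on $k,d,c,\eta$, but not on $\xi$ or $\zeta$.

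Write $\mu_j=\mu_j(w)$ and $\cK[a,b]=\cK(X_a,\dots,X_b)$. Call a member of $\cK[j+1,j+k]$ \emph{reached} if it is the end of a $k$-walk in $X_1\times\dots\times X_{j+k}$ which starts in $A$. We prove the following statement for $j=0,\dots,k$.
\begin{itemize}
\item[$(*_j)$] There is $A_j\subseteq\cK[j+1,k]$ with $|A_j|=\Omega(\mu_{k-j})$ such that the set $E_j$ of unreached members of $\cK[j+1,j+k]$ which begin with a member of $A_j$ has size $O(\zeta)\mu_k$.
\end{itemize}
For $j=0$ take $A_0=A$. For $j=k$ the set $A_k$ must consist of the empty clique, so $(*_k)$ gives the lemma.

Assume $(*_j)$ for some $j<k$, and put $s:=k-j-1$. For $S\in\cK[j+2,k]$ let
\[
Y(S):=\{x\in X_{j+1}:(x,S)\in A_j\}.
\]
Apply Lemma~\ref{lem:typical} with $i=s$ to the system
\[
(X_{j+2},\dots,X_k,\ X_{j+1},\ X_{k+1},\dots,X_{k+j+1}).
\]
Let $A_{j+1}$ be the set of $\xi$-typical $S$ with $|Y(S)|\ge\eta'wp^s$, for a constant $\eta'$ chosen below. By Lemmas~\ref{lem:typical} and~\ref{lem:cliques},
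\[
|A_j|\le\xi\mu_{s+1}+O(\mu_s)\cdot\eta'wp^s+|A_{j+1}|\cdot(28p)^sw.
\]
Since $|A_j|=\Omega(\mu_{s+1})$, we can choose $\eta'=\Omega(1)$ so that $|A_{j+1}|=\Omega(\mu_s)$.

Every member of $E_{j+1}$ has the form $(S,T,z)$, where $S\in A_{j+1}$, $T\in\cK[k+1,k+j]$ and $z\in X_{k+j+1}$. For each $S\in A_{j+1}$, property (D1) shows that
\[
\big(N(S)\cap X_{k+1},\dots,N(S)\cap X_{k+j+1},\ Y(S)\big)
\]
is an $(O(\xi),\Omega(1),w')$-system, where $w':=(28p)^sw$. Since $w'p^{j+1}\ge wp^k$, Lemma~\ref{lem:typical} applies to this system with $i=j$ and with $\zeta$ in place of $\xi$. Summing over $S$, the number of cliques $(S,T,z)$ in which $T$ is not $\zeta$-typical is at most
\[
O(\mu_s)\cdot\zeta\mu_{j+1}(w')=O(\zeta)\mu_k.
\]

If $T$ is $\zeta$-typical, then the sets
\[
Y:=Y(S)\cap N(T)\qquad\text{and}\qquad Z:=N(S)\cap N(T)\cap X_{k+j+1}
\]
have size $\Theta(wp^{k-1})$ and form a $(\zeta,d)$-dense pair. For each $x\in Y$, the clique $(x,S,T)$ is either reached or in $E_j$. Call $(S,T)$ \emph{spoiled} if $(x,S,T)\in E_j$ for at least half of the vertices $x\in Y$. As $|Z|=O(|Y|)$, the spoiled pairs account for $O(|E_j|)=O(\zeta)\mu_k$ cliques $(S,T,z)$.

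If $(S,T)$ is not spoiled, then by (D2) all but at most $\zeta|Z|$ vertices $z\in Z$ have a neighbour $x\in Y$ for which $(x,S,T)$ is reached. For these $z$ the clique $(S,T,z)$ is reached. There are $O(\mu_{k-1})$ pairs $(S,T)$, so the remaining $z$ account for $O(\zeta)\mu_k$ cliques. This proves $(*_{j+1})$.
\end{proof}

To find a suitable sequence of clusters we use the following simple fact. Connecting lemmas of this kind go back to Koml\'os, S\'ark\"ozy and Szemer\'edi.

\begin{lemma}\label{lem:reducedwalk}
There is $r_0=r_0(k)$ with the following property. Suppose that any at most $k+1$ vertices of a graph $R$ have a common neighbour in $R_0\subseteq V(R)$, and let $I,I'$ be $k$-cliques of $R$. Then some $k$-walk starts at $I$, ends at $I'$ and has all its other terms in $R_0$, and its number of terms is a multiple of $k$ between $2k$ and $r_0$.
\end{lemma}

\begin{lemma}\label{lem:connect}
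For all $0<\gamma'\le\frac1{k+1}$ and $\delta>0$ there is $D_0$ such that the following holds. Suppose that $|W|p^k\ge D_0$ and that $G[W]$ has minimum degree at least $(\frac k{k+1}+\gamma')p|W|$. Let $F\subseteq W$ with $|F|\le\gamma'|W|/10$, and let $A$ and $B$ be sets of at least $\delta\mu_k(|W|)$ $k$-cliques of $G[W]$ each. Then there is a $k$-walk with between $2k$ and $r_0$ terms which starts in $A$ and ends in $B$, and whose other vertices are distinct and lie in $W\setminus F$.
\end{lemma}

\begin{proof}
Choose $1/D_0\ll\eps\ll d\ll\delta,\gamma'$ and apply Lemma~\ref{lem:reg} with $t_0=1$. Let $w$ be the size of the clusters. By Lemma~\ref{lem:cliques}(b), at least half of the members of $A$ use only edges in pairs of $R$. As $w\le|W|/t$, there is a $k$-clique $I$ of $R$ whose clusters carry at least $\delta\mu_k(w)/2$ members of $A$. Define $I'$ in the same way for $B$.

Let $R_0$ consist of the clusters with at most $w/2$ vertices in $F$. At most $\gamma't/4$ clusters lie outside $R_0$, while any $k+1$ vertices of $R$ have at least $(k+1)(\gamma'-3d)t\ge\gamma't$ common neighbours. So Lemma~\ref{lem:reducedwalk} gives a $k$-walk $i_1,\dots,i_r$ from $I$ to $I'$.

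For the first $k$ and the last $k$ positions let $X_j:=V_{i_j}$. For the other positions choose pairwise disjoint sets $X_j\subseteq V_{i_j}\setminus F$ of size $\lfloor w/(2r_0)\rfloor$. By (D1), any $k+1$ consecutive sets form a $(3r_0\eps,1/(3r_0),w)$-system. Lemma~\ref{lem:expand} with $\eta=\delta/2$ now gives the required walk.
\end{proof}

\section{The search algorithm}\label{sec:algorithm}

Lemma~\ref{lem:connect} joins large sets of cliques, whereas a path ends at just one clique. The algorithm bridges this gap. From now on $D\ge1$ is a constant, and we set
\[
m:=k(k+1),\qquad M:=\lceil Dp^{-k}\rceil,\qquad h:=\lceil(\log\log M)^2\rceil .
\]
We assume that $M\le n$. Note that $M\to\infty$ and $pM\ge(\log n)^3$.

\subsection{Tame cliques}

A $k$-walk $v_1,v_2,\dots$ is \emph{non-backtracking} if $v_i\ne v_{i+k+1}$ for all $i$.

\begin{definition}
A $k$-clique $J$ of a graph is \emph{tame} if the following hold.
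\begin{enumerate}[(T1)]
\item The non-backtracking $k$-walks which start at $J$ and have between $1$ and $h$ steps have distinct last vertices, none of which lies in $J$.
\item At most $h$ non-backtracking $k$-walks with $m$ steps start at $J$.
\end{enumerate}
\end{definition}

A tame clique remains tame in any subgraph which contains it. In a set of at most $M$ vertices, almost all cliques are tame once a few edges have been deleted.

\begin{lemma}\label{lem:tame}
Whp, for every set $U$ of at most $M$ vertices, one can delete at most $M(\log n)^2$ edges from $\Gamma[U]$ so that all but $o(\mu_k(M))$ of the $k$-cliques of the remaining graph are tame in it.
\end{lemma}

\subsection{Exploring a group}

Fix $d>0$ and let $\eta:=c_0(k,d,1)/20$. Let $\eps_1>0$ be small enough and $D_1\ge1$ large enough that~\eqref{eq:lower} and Lemma~\ref{lem:expand} hold with $c=1$, $\eps=2\eps_1$ and $D_0=D_1$. None of these constants depends on $D$.

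A \emph{group} is a union $U$ of disjoint sets $X_1,\dots,X_m$ of a common size $u$, where $D_1p^{-k}\le u\le M/m$, such that $(X_i,X_j)$ is $(\eps_1,d)$-dense whenever $i\not\equiv j\pmod{k+1}$. Given a group, let
\[
\cS:=\cK(X_1,\dots,X_k),\qquad \mu:=\mu_k(u),\qquad \ell:=\lceil\log_2(\eta\mu)\rceil .
\]
We have $u=\Omega_D(M)$ and $u\le\mu\le M^k$, so $\ell=\Theta(\log M)$.

A \emph{round} is a $k$-walk in $X_1\times\dots\times X_m\times X_1\times\dots\times X_k$. It starts and ends in $\cS$, and its last $m$ vertices, which we call \emph{new}, lie one in each $X_i$. Since $m>k+1$, any concatenation of rounds is non-backtracking.

For $J\in\cS$, let $\cA(J)$ be the set of ends of the $k$-\emph{paths} which start at $J$ and consist of $\ell$ rounds. We call $J$ a \emph{root} of $U$ if $|\cA(J)|\ge\eta\mu$. Our aim is the following.

\begin{lemma}\label{lem:roots}
Every group has at least $\eta\mu$ roots.
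\end{lemma}

The algorithm takes a set $\cX\subseteq\cS$ of \emph{excluded} cliques as input. Every other member of $\cS$ is \emph{neutral}, \emph{active} or \emph{explored}, and at first all are neutral. Each active clique $K$ carries a $k$-path $P_K$ which ends at $K$.

\begin{enumerate}[\bfseries 1.]
\item \textbf{New start.} Choose a neutral clique $J$ and make it active. Set $P_J:=J$, $L_0:=\{J\}$ and $i:=0$.
\item \textbf{Growth.} If $i=\ell$, then stop and output $J$. Otherwise consider the rounds which start at cliques $K\in L_i$, and call such a round \emph{forbidden} if one of its new vertices lies on $P_K$.

If at least $2^{i+1}$ neutral cliques are ends of rounds which are not forbidden, let $L_{i+1}$ consist of exactly $2^{i+1}$ of them, and make them active. For each $K'\in L_{i+1}$ fix one such round, say from $K$. Call $K$ the \emph{parent} of $K'$, and obtain $P_{K'}$ by extending $P_K$ along this round. Increase $i$ by one and repeat Step~2.
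\item \textbf{Failure.} If there are fewer than $2^{i+1}$ such cliques, call $L_i$ a \emph{final level}, declare all active cliques explored, and return to Step~1.
\end{enumerate}

A round from $K$ has to avoid only the vertices of $P_K$, and not those of any other branch. This is essential, because $L_\ell$ has many more members than $U$ has vertices. Since $|L_\ell|=2^\ell\ge\eta\mu$, any output is a root outside $\cX$.

\subsection{Proof strategy}

Suppose that the algorithm keeps failing, and let $A$ be the union of the final levels.
\begin{enumerate}[(A)]
\item As the levels double in size, fewer than $2|A|$ cliques are explored.
\item The forbidden rounds from $A$ have at most $|A|$ ends.
\item Hence the rounds from $A$ have $O(|A|)$ ends outside $\cX$. This contradicts Lemma~\ref{lem:expand} once $|A|$ reaches $\eta\mu$.
\end{enumerate}
The substance lies in~(B). A clique has very few extensions, so its own path could block all of them. We show that this can happen for only a small proportion of each level.

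\section{Algorithm analysis}\label{sec:analysis}

\begin{lemma}\label{lem:forbidden}
Suppose that every clique in $\cS\setminus\cX$ is tame in $G[U]$. Then for each level $L_i$ with $i<\ell$, at most $|L_i|$ forbidden rounds start in $L_i$.
\end{lemma}

\begin{proof}
Let $g:=\lfloor h/m\rfloor-1$. If $i\le g$, then each $P_K$ followed by one more round has at most $h$ steps. By (T1) for the new start $J$, it repeats no vertex, so no round is forbidden.

Now let $i>g$. Suppose that a round from $K\in L_i$ is forbidden because of its new vertex $x$, and let $K_0\in L_{i-g}$ be the ancestor of $K$. Consider the walk which follows $P_K$ from $K_0$ to $K$ and then follows the round as far as $x$. It is non-backtracking and has at most $(g+1)m\le h$ steps. By (T1) for $K_0$ it repeats no vertex, so $x$ lies on $P_{K_0}$.

Again by (T1), the pair $(K_0,x)$ determines this walk. It therefore determines $K$, which is the clique reached after $gm$ steps. There are $2^{i-g}$ choices for $K_0$, and then at most $k+m\ell$ choices for $x$. By (T2), at most $h$ rounds start at $K$. So the number of forbidden rounds is at most
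\[
2^{i-g}(k+m\ell)h\le2^i,
\]
because $(k+m\ell)h=O((\log M)^2)$ while $g=\Omega((\log\log M)^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
Delete from $G[U]$ the edges given by Lemma~\ref{lem:tame}. There are $o(pu^2)$ of them, so the $(\eps_1,d)$-dense pairs remain $(2\eps_1,d)$-dense. Deleting edges creates no roots, so we may work in the resulting graph. In it, $|\cS|\ge20\eta\mu$ by~\eqref{eq:lower}, and all but $o(\mu)$ members of $\cS$ are tame.

Suppose that there are fewer than $\eta\mu$ roots. Let $\cX$ consist of the roots and the members of $\cS$ which are not tame, so that $|\cX|\le2\eta\mu$. With this input the algorithm cannot produce an output.

Let $A$ be the union of the final levels found so far. After each failure there are fewer than $2|A|$ explored cliques, so a new start is possible as long as $|A|<\eta\mu$. Stop at the first failure after which $|A|\ge\eta\mu$. Each final level has size at most $2^{\ell-1}<\eta\mu$, so $|A|<2\eta\mu$.

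Consider a round from a final level $L_i$, and let $K'$ be its end. At the time of the corresponding failure, one of the following held.
\begin{itemize}
\item $K'$ was excluded, active or explored. Over all final levels, this accounts for at most $|\cX|+2|A|$ cliques.
\item $K'$ was neutral and the round was not forbidden. This accounts for fewer than $2|L_i|$ cliques, and hence fewer than $2|A|$ in total.
\item The round was forbidden. By Lemma~\ref{lem:forbidden}, this accounts for at most $|A|$ cliques in total.
\end{itemize}
Thus the rounds from $A$ have at most $|\cX|+5|A|\le12\eta\mu$ ends.

On the other hand, Lemma~\ref{lem:expand} applies to the sequence $X_1,\dots,X_m,X_1,\dots,X_k$, since $m$ is divisible by both $k$ and $k+1$. It shows that these rounds have more than $|\cS|-\eta\mu\ge19\eta\mu$ ends, a contradiction.
\end{proof}

\section{Long cycles: proof of Theorem~\ref{thm:main}}\label{sec:proof}

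We split the vertices into blocks of size $M$ and cover the blocks one at a time. Whatever is left of one block is added to the next, so the uncovered vertices do not accumulate.

\subsection{Constants and blocks}

We may assume that $\gamma<\frac1{k+1}$. Let $d:=\gamma/100$ and $\theta:=\gamma/(100k)$, and let $\eta$, $\eps_1\le1$ and $D_1$ be as in Section~\ref{sec:algorithm}. Apply Lemma~\ref{lem:reg} with $\eps:=\theta\eps_1/(2k)$ and $t_0:=\lceil k/\theta\rceil$ to obtain $t_1$, and set
\[
\delta:=\eta\left(\frac{\theta}{8kt_1}\right)^k .
\]
Choose $D$ large in terms of all these constants, and in particular large enough for Lemma~\ref{lem:connect} with $\gamma'=\gamma/4$ and this $\delta$. Let $C:=10D$, so that $n\ge5M$.

Let $G$ be a $(k,\gamma)$-large subgraph of $\Gamma$. Choose disjoint \emph{blocks} $B_1,\dots,B_q$ of size $M$ at random, where $q:=\lfloor n/M\rfloor$. Since $pM\ge(\log n)^3$, the Chernoff bound for the hypergeometric distribution gives a choice in which every vertex has at least $(\frac k{k+1}+\frac\gamma2)pM$ neighbours in every block. Consequently,
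\begin{equation}\label{eq:mindeg}
\text{if $W=B_i\cup\Lambda$ and $|\Lambda|\le\tfrac{\gamma M}4$, then $G[W]$ has minimum degree at least $\left(\tfrac k{k+1}+\tfrac\gamma4\right)p|W|$.}
\end{equation}

A \emph{configuration} is a triple $(P,U_0,U)$, where $P$ is a $k$-path and $U_0,U$ are disjoint groups, such that
\begin{itemize}
\item $P$ meets $U$ exactly in its last $k$ vertices, and these form a root $J$ of $U$;
\item $P$ meets $U_0$ exactly in its first $k$ vertices, and in reverse order these form a root $J_0$ of $U_0$.
\end{itemize}
We maintain a configuration through phases $i=1,\dots,q-1$. The group $U_0$ is chosen once and never changes. A vertex is \emph{available} if it lies outside $V(P)\cup U_0\cup U$.

\subsection{The phases}

Let $\Lambda_0:=\emptyset$. At the start of phase $i$ we have a set $\Lambda_{i-1}\subseteq B_1\cup\dots\cup B_{i-1}$ of size at most $\gamma M/4$, and we put $W_i:=B_i\cup\Lambda_{i-1}$.

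By~\eqref{eq:mindeg} we may apply Lemma~\ref{lem:reg} to $W_i$. We obtain $t$ clusters of size $w\ge M/(2t_1)$, and a graph $R$ with minimum degree at least $\frac k{k+1}t+k$. The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph on $t'$ vertices with $(k+1)\mid t'$ and minimum degree at least $\frac k{k+1}t'$ has a $K_{k+1}$-factor. So all but at most $k$ clusters can be divided into \emph{teams} of $k+1$ clusters, each forming a clique of $R$.

Suppose that every cluster of some team has at least $\theta w$ available vertices. From these vertices choose $k$ disjoint sets of size $u:=\lfloor\theta w/k\rfloor$ in each cluster. Label them $X_1,\dots,X_m$ so that the cluster containing $X_j$ is determined by $j$ modulo $k+1$. By (D1) and the choice of $D$, they form a group. This group has at most $2\theta M$ vertices and satisfies
\begin{equation}\label{eq:dense}
\eta\mu_k(u)\ge\delta\mu_k(2M).
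\end{equation}
All our groups are chosen in this way.

To begin phase $1$, choose two disjoint groups $U_0$ and $U$ in one team. Apply Lemma~\ref{lem:connect} with $W=B_2\cup U_0\cup U$ and $F=U_0\cup U$ to the reversed roots of $U_0$ and the roots of $U$. This is permitted by~\eqref{eq:mindeg}, \eqref{eq:dense} and Lemma~\ref{lem:roots}, and it gives a configuration.

In phase $i$ we repeat the following step for as long as some team has at least $\theta w$ available vertices in each of its clusters.

\smallskip
\noindent\textbf{Extension.} Choose a group $U'$ of available vertices in such a team. Apply Lemma~\ref{lem:connect} with
\[
W=B_{i+1}\cup U\cup U',\qquad F=U\cup U'\cup\big(V(P)\cap B_{i+1}\big)
\]
to $\cA(J)$ and the set of roots of $U'$. This gives a walk from some $K\in\cA(J)$ to some root $J'$ of $U'$. Extend $P$ first by a $k$-path of $\ell$ rounds in $U$ from $J$ to $K$, and then by this walk. Replace $U$ by $U'$.

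\smallskip
We call the $m\ell$ vertices added inside $U$ a \emph{segment}. The segment, the inner vertices of the walk and $J'$ are disjoint from one another and from the old path. So the result is again a configuration, and the unused vertices of the old group become available again.

At the end of the phase, set $\Lambda_i:=W_i\setminus(V(P)\cup U_0)$. Note that $U\setminus V(P)\subseteq\Lambda_i$.

\begin{claim}
In phase $i$, Lemma~\ref{lem:connect} applies in every extension, $o(M)$ vertices of $B_{i+1}$ are used, and $|\Lambda_i|\le\gamma M/4$.
\end{claim}

\begin{proof}
We use induction on $i$. Each extension adds a segment of $\Theta(\log M)$ vertices of $W_i$ to $P$, so there are $o(M)$ extensions in the phase. Each uses at most $r_0$ vertices of $B_{i+1}$. Hence we always have $|F|\le4\theta M+o(M)\le\gamma M/40$. The other hypotheses of Lemma~\ref{lem:connect} follow from~\eqref{eq:mindeg}, \eqref{eq:dense} and Lemma~\ref{lem:roots}.

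Call a segment \emph{balanced} if its group was chosen during phase $i$. Such a segment takes equally many vertices from each cluster of one team. At the end of the phase, let $Z$ be the set of vertices of $W_i$ which are neither available nor in a balanced segment. Apart from vertices of $U_0\cup U$, the set $Z$ contains only
\begin{itemize}
\item the $o(M)$ vertices of $B_i$ used in the previous phase;
\item the $o(M)$ vertices of roots chosen in this phase;
\item at most one segment which is not balanced.
\end{itemize}
So $|Z|\le5\theta M$.

Every team has a cluster $V$ with fewer than $\theta w$ available vertices. The balanced segments cover at least $w-\theta w-|Z\cap V|$ vertices of $V$, and therefore equally many vertices of every cluster of that team. Adding up over the teams, and including the vertices which lie in no team, we obtain
\[
|\Lambda_i|\le\theta|W_i|+(k+1)|Z|+kw+\eps|W_i|\le(5k+11)\theta M\le\frac{\gamma M}{4}.\qedhere
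\]
\end{proof}

\subsection{Closing the cycle}

After phase $q-1$, apply Lemma~\ref{lem:connect} once more, with
\[
W=B_q\cup U\cup U_0,\qquad F=U\cup U_0\cup\big(V(P)\cap B_q\big),
\]
to $\cA(J)$ and the set of reversed members of $\cA(J_0)$. Follow $P$, then a $k$-path in $U$, then the connecting walk, and finally a reversed $k$-path in $U_0$ back to the start of $P$. This gives the $k$-th power of a cycle containing $V(P)$.

Every vertex outside $P$ lies in $B_q\cup\Lambda_{q-1}\cup U_0$ or in no block. There are at most $3M\le Cp^{-k}$ such vertices, which proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $p\le(\log n)^{-3}$, both parts follow from Theorem~\ref{thm:main}. For larger $p$, part~(i) follows from Theorem~\ref{thm:sst}. Part~(ii) then follows from the theorem of~\cite{ABET} stated in the introduction, with $\Delta=4$. We apply it to the square of a cycle whose length is divisible by $3$, together with $\Theta(p^{-2})$ isolated vertices.
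\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The uncovered vertices for $k\ge3$}

Theorem~\ref{thm:main} misses $O(p^{-k})$ vertices, whereas the known lower bound is $\Omega(p^{-2})$. Our method stops at $p^{-k}$ because in a much smaller set a typical $k$-clique has no extension at all. It would be interesting to know whether $O(p^{-2})$ is the truth for all $p\ge Cn^{-1/k}$. This seems to require an absorbing argument.

\subsection{The constant}

Since we use the regularity lemma, our constant $C$ depends very badly on $\gamma$. We do not know how quickly it must grow as $\gamma\to0$, even for $k=2$.

\begin{thebibliography}{99}

\bibitem{ABEST} P. Allen, J. B\"ottcher, J. Ehrenm\"uller, J. Schnitzer and A. Taraz, A spanning bandwidth theorem in random graphs, \emph{Combin. Probab. Comput.} 31 (2022).

\bibitem{ABET} P. Allen, J. B\"ottcher, J. Ehrenm\"uller and A. Taraz, The bandwidth theorem in sparse graphs, \emph{Adv. Comb.} (2020), Paper 6.

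\bibitem{ABHKP} P. Allen, J. B\"ottcher, H. H\`an, Y. Kohayakawa and Y. Person, Blow-up lemmas for sparse graphs, arXiv:1612.00622.

\bibitem{BLS} J. Balogh, C. Lee and W. Samotij, Corr\'adi and Hajnal's theorem for sparse random graphs, \emph{Combin. Probab. Comput.} 21 (2012).

\bibitem{BGKLMO} B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, \emph{Random Structures Algorithms} 57 (2020).

\bibitem{CGHKSZ} O. Cooley, F. Garbe, E. K. Hng, M. Kang, N. Sanhueza-Matamala and J. Zalla, Longest paths in random hypergraphs, \emph{SIAM J. Discrete Math.} 35 (2021).

\bibitem{FSST} M. Fischer, N. \v{S}kori\'c, A. Steger and M. Truji\'c, Triangle resilience of the square of a Hamilton cycle in random graphs, \emph{J. Combin. Theory Ser. B} 152 (2022).

\bibitem{GKRS} S. Gerke, Y. Kohayakawa, V. R\"odl and A. Steger, Small subsets inherit sparse $\eps$-regularity, \emph{J. Combin. Theory Ser. B} 97 (2007).

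\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970.

\bibitem{HLS} H. Huang, C. Lee and B. Sudakov, Bandwidth theorem for random graphs, \emph{J. Combin. Theory Ser. B} 102 (2012).

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KNP} J. Kahn, B. Narayanan and J. Park, The threshold for the square of a Hamilton cycle, \emph{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{Koh} Y. Kohayakawa, Szemer\'edi's regularity lemma for sparse graphs, in \emph{Foundations of Computational Mathematics}, Springer, 1997.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998).

\bibitem{KO} D. K\"uhn and D. Osthus, On P\'osa's conjecture for random graphs, \emph{SIAM J. Discrete Math.} 26 (2012).

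\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012).

\bibitem{NS} A. Noever and A. Steger, Local resilience for squares of almost spanning cycles in sparse random graphs, \emph{Electron. J. Combin.} 24 (2017).

\bibitem{Riordan} O. Riordan, Spanning subgraphs of random graphs, \emph{Combin. Probab. Comput.} 9 (2000).

\bibitem{RR} V. R\"odl and A. Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995).

\bibitem{SST} N. \v{S}kori\'c, A. Steger and M. Truji\'c, Local resilience of an almost spanning $k$-cycle in random graphs, \emph{Random Structures Algorithms} 53 (2018).

\end{thebibliography}

\appendix

\section{Proofs of auxiliary results}

\subsection{Edges and cliques}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
The number of edges with one end in $X$ and the other in $Y$ is binomial with mean at most $p|X||Y|$, and $e_\Gamma(X,Y)$ is at most twice this number. A binomial variable is at least $x$ with probability at most $e^{-x}$ whenever $x$ is at least seven times its mean~\cite[Corollary~2.4]{JLR}. Taking $x=7p|X||Y|+3(|X|+|Y|)\log n$ and applying a union bound gives~(a).

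In~(b) we have $p|X||Y|\ge\max\{|X|,|Y|\}(\log n)^3$. So the Chernoff bound with relative error $(\log n)^{-1/2}$ allows a union bound over $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
We prove~(a) by induction on $j$, the case $j=1$ being trivial. Let $j\ge2$. A vertex with at most $\tau$ neighbours in $X$, where $\tau\ge28pw$, is the first vertex of $O(\mu_{j-1}(\tau))$ cliques. So the vertices of $Y$ with at most $28pw$ neighbours in $X$ contribute $O(\theta)\mu_j(w)$.

Divide the other vertices into $O(\log n)$ classes according to the dyadic range $[\tau,2\tau)$ of their degree, where $28pw\le\tau\le w$. By~\eqref{eq:high}, each class contributes at most
\[
O\left(\frac{w\log n}{\tau}\,\mu_{j-1}(\tau)\right)=O\left(w^{j-1}p^{\binom{j-1}2}\log n\right)=O\left(\frac{\log n}{wp^{j-1}}\right)\mu_j(w).
\]
Since $wp^{j-1}\ge1/p\ge(\log n)^3$, this proves~(a).

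For~(b) we may assume that $j\ge2$, and by symmetry it suffices to count cliques whose first two vertices form one of the given edges. At most $2\sqrt\theta w$ vertices lie in more than $\sqrt\theta pw$ of these edges. By~\eqref{eq:high}, at most $p^{-1}\log n\le w/\log n$ vertices of $X$ have more than $28pw$ neighbours in $X$. Part~(a) bounds the cliques whose first vertex is of either kind. For every other first vertex $v$, apply~(a) to $N_\Gamma(v)\cap X$ with $j-1$ and $28pw$ in place of $j$ and $w$.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $\eps'\ll\eps,1/t_0$. By Lemma~\ref{lem:edges}(b), the graph $G[W]$ is upper-uniform. So the sparse regularity lemma~\cite{Koh} gives an $(\eps',p)$-regular equipartition into a bounded number of clusters, at least $1/\eps'$. Discard the exceptional set, and every cluster which forms an irregular pair with more than a $\sqrt{\eps'}$-proportion of the clusters. This discards $O(\sqrt{\eps'})|W|$ vertices. Join two remaining clusters in $R$ if they form a regular pair of density at least $dp$.

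By Lemma~\ref{lem:edges}(a), the discarded vertices meet $O(\sqrt{\eps'})p|W|^2$ edges, and each remaining cluster $V_i$ contains at most $(d+O(\sqrt{\eps'}))p|V_i||W|$ ends of edges which lie outside the pairs of $R$. By Lemma~\ref{lem:edges}(b), each pair of $R$ has at most $(1+o(1))p|V_i|^2$ edges. The three properties follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We use induction on $i$. For $i=0$ it suffices to take $\eps\le\xi$. Let $i\ge1$, put $c':=cd/56$, and let $\eps'$ and $D_0'$ be given by the induction hypothesis for $c'$ and $\xi':=\xi/(2\cdot28^k)$. Choose $\eps,1/D_0\ll\theta\ll\eps',1/D_0',\xi,c,d$.

Call $v\in X_1$ \emph{good} if the following hold for all distinct $a,b\in\{2,\dots,r\}$:
\begin{itemize}
\item $|N(v)\cap X_a|\ge cdpw/2$ and $|N_\Gamma(v)\cap X_a|\le28pw$;
\item $(N_\Gamma(v)\cap X_a,\,N_\Gamma(v)\cap X_b)$ is $(c'\eps',d)$-dense.
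\end{itemize}
We have $w\ge D_0p^{-2}$. So by (D2), \eqref{eq:high} and Lemma~\ref{lem:inherit}, at most $\theta w$ vertices of $X_1$ are not good. By Lemma~\ref{lem:cliques}(a), applied to $X_1\cup\dots\cup X_j$, at most $\xi\mu_j(w)/2$ members of $\cK(X_1,\dots,X_j)$ begin with such a vertex.

If $v$ is good, then by (D1) the sets $N(v)\cap X_2,\dots,N(v)\cap X_r$ form an $(\eps',c',28pw)$-system. By the induction hypothesis, at most $\xi'\mu_{j-1}(28pw)$ of the cliques which begin with $v$ begin with an $i$-clique which is not $\xi$-typical. Summing over $v$ gives at most $\xi\mu_j(w)/2$ further cliques.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reducedwalk}]
Extend $I$ forwards by $k+1$ steps in $R_0$, and let $K$ be the $(k+1)$-clique formed by the new terms. Similarly, extend $I'$ backwards by a $(k+1)$-clique $K'=(y_1,\dots,y_{k+1})$ in $R_0$. If two $(k+1)$-cliques differ in at most one position, then writing one after the other gives a $k$-walk. So it suffices to transform $K$ into $K'$ by boundedly many changes of a single position within $R_0$.

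Suppose that the first $i-1$ positions already hold $y_1,\dots,y_{i-1}$. For each position after the $i$-th in turn, replace its entry by a common neighbour in $R_0$ of $y_i$ and the other $k$ entries. Afterwards $y_i$ can be placed in position $i$. In total this takes at most $(k+1)^2$ changes. Finally, repeat $K'$ until the number of $(k+1)$-cliques written down is a multiple of $k$.
\end{proof}

\subsection{Tame cliques}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
We first find a small subgraph which witnesses a failure of (T1).

Suppose that $J$ violates (T1). Then there are distinct non-backtracking walks $P$ and $P'$ from $J$ with at most $h$ steps, where $P'$ has no more steps than $P$, such that the last vertex $x$ of $P$ is the last vertex of $P'$ or lies in $J=P'$. Choose them so that the set of their initial subwalks with at least one step is as small as possible. Let $\cT$ be this set with $P$ removed. Since $P$ is not an initial subwalk of $P'$, minimality shows that the members of $\cT$ have distinct last vertices, all outside $J$.

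Let $T$ be the graph formed by the clique $J$ and the last vertex of each $Q\in\cT$, joined to the $k$ vertices which precede it in $Q$. With $s:=|\cT|\le2h$, the graph $T$ has $k+s$ vertices and $\binom k2+ks$ edges, and it contains $x$. Let $P^-$ be $P$ without its last vertex, and let $J'$ be the end of $P^-$.

We claim that some edge between $x$ and $J'$ is not in $T$. Otherwise $J'\cup\{x\}$ is a clique of $T$ on $k+1$ vertices. Let $y\notin J$ be a vertex of this clique whose walk $Q_y\in\cT$ is longest. Then the clique consists of the last $k+1$ vertices of $Q_y$.
\begin{itemize}
\item If $y=x$, then removing $x$ from $Q_y$ leaves a walk whose last $k$ vertices are those of $J'$. This walk must be $P^-$, so $Q_y=P\notin\cT$.
\item If $y\ne x$, then $y$ is the last vertex of $P^-$, so $Q_y=P^-$. Hence $x$ also appears $k+1$ places before the end of $P$, and $P$ backtracks.
\end{itemize}
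Both cases are impossible, which proves the claim.

So $J$ is the image of the first $k$ vertices under an embedding of a graph with $k+s$ vertices and $\binom k2+ks+1$ edges. This graph is determined by the lengths of the common part and the two branches of $\cT$ and by the extra edge, so there are $O(h^5)$ possibilities. Let $\mathcal H$ consist of these graphs and the $k$-th power of a path on $k+m$ vertices.

We may assume that $|U|=M$. Since $Mp^k\le2D$, the expected number of embeddings into $\Gamma[U]$ is at most $(2D)^{2h}p\,\mu_k(M)$ for each graph of the first kind, and at most $(2D)^m\mu_k(M)$ for the power of a path.

We now use the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Fix $U$ and $H\in\mathcal H$, let $\nu$ be the bound just given, and put $f:=\lceil2M\log n\rceil$. Suppose that more than $2\nu$ embeddings of $H$ survive every deletion of at most $f\cdot e(H)$ edges. Then there are at least $(2\nu)^f$ sequences of $f$ pairwise edge-disjoint embeddings. The expected number of such sequences is at most $\nu^f$, so this has probability at most $2^{-f}$.

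Since $n^M|\mathcal H|2^{-f}=o(1)$, whp the following holds for every $U$. After deleting $O(h^6)f\le M(\log n)^2$ edges, every $H\in\mathcal H$ has at most $2\nu$ embeddings. The number of cliques which then violate (T1) is at most
\[
O(h^5)(2D)^{2h}p\,\mu_k(M)=o(\mu_k(M)),
\]
because $p\le(2D/M)^{1/k}$ and $h=o(\log M)$. If a clique satisfies (T1) but not (T2), then more than $h$ $k$-paths with $m$ steps start at it. There are at most $2(2D)^m\mu_k(M)/h=o(\mu_k(M))$ such cliques.
\end{proof}

\end{document}
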